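\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\Src}{\mathcal{F}}
\newcommand{\Data}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof that acoustic and electromagnetic waves\\
can be localized in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
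Griesmaier and Senapati have shown that data on an arbitrary open part of
the boundary can make solutions of the wave equation, or of the
time-dependent Maxwell system, as large as desired in one space-time
cylinder and as small as desired in another. We derive their four theorems
from one short argument: on a small double cone, a free wave can be
approximated by boundary-driven waves that tend to zero on the set to be
avoided. Besides standard linear theory, the proof needs only local unique
continuation, which is used once. It gives explicit boundary data, and it
shows that localization in time requires only the condition imposed by the
finite speed of propagation.
\end{abstract}

{\small\noindent
Mathematics subject classifications: 35Q93 (35B60, 35L05, 35Q61)\\
Keywords: Localized waves, Runge approximation, unique continuation,
Maxwell equations\\
Short title: A short proof of wave localization}

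\section{Introduction.}

Many uniqueness proofs for inverse boundary value problems test an unknown
coefficient against solutions that concentrate in a chosen region. The idea
goes back to Kohn and Vogelius~\cite{KV}. Gebauer~\cite{Geb} used duality
and unique continuation to produce electric potentials whose energy diverges
on one subdomain and tends to zero on another. These localized potentials
underlie the monotonicity method~\cite{HU}, and they have counterparts for
the Helmholtz equation~\cite{HPS} and for time-harmonic electromagnetic
fields~\cite{HLL}.

Griesmaier and Senapati~\cite{GS} recently carried this theory to the time
domain. Under conditions on travel times, they proved two statements, each
for the wave equation and for Maxwell's equations.

(i) \emph{Localization in space} \cite[Thms.~3.2 and~4.3]{GS}: waves excited
on part of the boundary can diverge on $B\times(a,b)$ and tend to zero on
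$D\times(0,T)$.

(ii) \emph{Localization in time} \cite[Thms.~3.8 and~4.6]{GS}: such waves can
diverge on $B\times(a,b)$ and tend to zero on $B\times(a',b')$.

Their proofs, the only ones we know of, compute the adjoints of restricted
solution operators in terms of boundary traces and compare the ranges of
these adjoints by unique continuation. To separate the ranges they need a
source that radiates out of $B$. It comes from an approximate
controllability theorem, hence from a second use of unique continuation. An
abstract lemma on ranges then yields the boundary data. The four theorems
are proved one by one. Statement~(ii) splits into two cases, and its Maxwell
version also involves Helmholtz decompositions.

Our purpose is to replace these arguments by a single one. We take a free
wave $y$ on a small double cone $K$, extend it by zero to the set $Q$ that is
to be avoided, and show that it is a limit of boundary-driven waves in
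$L^2(K\cup Q)$. Indeed, a function orthogonal to all such waves generates a
backward wave that vanishes on a shell around $K$, so it is orthogonal to $y$
by Green's formula. The shell encloses $K$ in time as well as in space, and
this is why (i) and (ii) need no separate treatment. No radiating source,
controllability theorem or range lemma is required. Since we generate the
waves by sources outside the domain, we do not need boundary traces of
adjoint solutions either.

The closest precedents are time-harmonic. Harrach, Pohjola and
Salo~\cite[Sec.~4.2]{HPS} and Harrach, Lin and Liu~\cite[Sec.~4]{HLL} deduce
localization from Runge approximation, and we follow their plan. The duality
proof of Runge approximation is due to Lax~\cite{Lax} and
Malgrange~\cite{Mal}, and the orthogonality of non-radiating sources to free
waves is classical (cf.~\cite{DW}). Enlarging the domain and smoothing in
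time are also familiar devices; see, e.g., \cite{KLS}. The one deep result we
quote is the unique continuation theorem of Tataru~\cite{Tat} and of Eller,
Isakov, Nakamura and Tataru~\cite{EINT}. It is the basis of~\cite{GS} as well,
and we need only its local form.

The argument proves somewhat more than (i) and (ii). The sets involved need
not be cylinders, no gap between the time intervals is needed in~(ii), and
one sequence of data makes both the electric and the magnetic field diverge.

Section~\ref{sec:setting} fixes the notation and states the unique
continuation theorem. Section~\ref{sec:wave} contains the proof for the wave
equation, and Section~\ref{sec:maxwell} checks that it applies to Maxwell's
equations. The Appendix passes from local unique continuation to unique
continuation along a path.

\section{The mathematical framework.}
\label{sec:setting}

We work in the setting of~\cite{GS}. Let $T>0$, let $\Omega\subset\R^3$ be a
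bounded $C^2$ domain with outer normal $\nu$, and let
$\Gamma\subseteq\di\Omega$ be nonempty and relatively open. All functions are
real. We write $U_{a,b}:=U\times(a,b)$ and $U_T:=U_{0,T}$, and we extend
boundary data by zero from $\Gamma$ to $\di\Omega$.

Let $c\in C^1(\ol\Omega)$ be positive and let $q\in L^\infty(\Omega)$. For
$f\in L^2(\Gamma_T)$, we denote by $u_f$ the weak solution of
\begin{equation}
\label{eq:wave}
c^{-2}\di_t^2u-\Delta u+qu=0\ \text{ in }\Omega_T,\qquad
u=f\ \text{ on }(\di\Omega)_T,\qquad
u=\di_tu=0\ \text{ at }t=0 .
\end{equation}

In the electromagnetic case, $\eps,\mu\in C^2(\ol\Omega)$ are positive and
$c:=(\eps\mu)^{-1/2}$. We denote by $(E_f,H_f)$ the weak solution of
\begin{equation}
\label{eq:maxwell}
\begin{gathered}
\eps\di_tE-\curl H=0,\qquad \mu\di_tH+\curl E=0\quad\text{in }\Omega_T,\\
\nu\times E=f\ \text{ on }(\di\Omega)_T,\qquad E=H=0\ \text{ at }t=0 .
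\end{gathered}
\end{equation}
Here $f$ belongs to
$\Data:=\{f\in H^1((0,T);\widetilde H^{-1/2}(\mathrm{Div};\Gamma)) : f(0)=0\}$,
and $\widetilde H^{-1/2}(\mathrm{Div};\Gamma)$ is the closure, in the
tangential trace space of $H(\curl;\Omega)$, of the traces $\nu\times\phi$ of
smooth fields $\phi$ that vanish near
$\di\Omega\setminus\Gamma$.\footnote{In~\cite{GS} this space is described as
the closure of the $C^2$ tangential fields with compact support in $\Gamma$.
Since $\nu$ is only $C^1$, we read that description as above. If $\di\Omega$
is $C^3$, our fields $\nu\times\phi$ are literally of class $C^2$.}
Both problems have unique solutions, which depend continuously on $f$ in the
norm of $L^2(\Omega_T)$ (see \cite{KKL,LLT} and \cite[Sec.~2]{GS}). We use
this only to define the notation and in Corollary~\ref{cor:construction}.

For $U\subseteq\Omega$ open and $x\in\ol U$, let $d_U(x,\Gamma)$ be the
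infimum of the travel times $\int|\sigma'|/c(\sigma)$ of smooth curves
$\sigma$ from $x$ to $\Gamma$ that lie in $U$ apart from their endpoints. Put
$d_U(U,\Gamma):=\sup_{x\in\ol U}d_U(x,\Gamma)$.

We regard $\Gamma$ as an opening through which waves enter from outside.
Accordingly, we define the open sets
\[
G:=\R^3\setminus(\di\Omega\setminus\Gamma),\qquad
\omega:=\R^3\setminus\ol\Omega .
\]
We extend $q$ by zero. The other coefficients are extended to positive
functions on $\R^3$ that have the same smoothness and are constant outside a
ball.

A piecewise $C^1$ path $\gamma:[0,\ell]\to G$ is \emph{slow} if its one-sided
derivatives satisfy $|\gamma'|<c(\gamma)$ everywhere. A slow path and a time
$t_0$ define the \emph{triangle}
\[
\Tri(\gamma,t_0):=\{(\gamma(s),t) : |t-t_0|\le s\le\ell\},
\]
with \emph{apex} $(\gamma(0),t_0)$ and \emph{base}
$\{\gamma(\ell)\}\times[t_0-\ell,t_0+\ell]$. Given $Q\subseteq\Omega_T$, we
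call a point \emph{$Q$-accessible} if it is the apex of a triangle that does
not meet $\ol Q$ and whose base lies in $\omega\times(0,\infty)$.

Travel times provide slow paths. For $x\in U$ with $d_U(x,\Gamma)<b$,
\begin{equation}
\label{eq:path}
\text{there is a slow path in $U\cup\Gamma\cup\omega$ from $x$ to a point of
$\omega$ with $\ell<b$.}
\end{equation}
To see this, take a curve $\sigma$ from $x$ to $\Gamma$ with travel time less
than $b$ and prolong it slightly along $\nu$. Then use
$s=\int(|\sigma'|/c(\sigma)+\kappa)$ as the parameter, with $\kappa>0$ small.

By a \emph{free wave} in an open set $O\subseteq\R^4$ we mean a function
$v\in H^2_{\rm loc}(O)$ that solves the differential equation
in~\eqref{eq:wave}, or a pair $v=(E,H)\in H^2_{\rm loc}(O)^6$ that solves the
differential equations in~\eqref{eq:maxwell} together with
$\diver(\eps E)=\diver(\mu H)=0$. Free waves continue uniquely across
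non-characteristic hypersurfaces. This is proved in~\cite{Tat} for the wave
equation (see also \cite{BKL,LL}) and in \cite[Thm.~4.5]{EINT} for Maxwell's
equations. We need the timelike case.

\begin{theorem}[\cite{Tat,EINT}]
\label{thm:ucp}
Let $v$ be a free wave near $p\in\R^4$, and let $\Phi$ be a smooth function
with $c|\nabla_x\Phi|>|\di_t\Phi|$ at $p$. If $v$ vanishes on
$\{\Phi<\Phi(p)\}$ near $p$, then it vanishes in a neighborhood of $p$.
\end{theorem}

Consequently, a free wave defined near a triangle vanishes near the apex if
it vanishes near the base. This is Lemma~\ref{lem:triangle} in the Appendix.

\section{Localized solutions of the wave equation.}
\label{sec:wave}

We first record the standard facts that enter the proof. Let
\[
P:=c^{-2}\di_t^2-\Delta+q,\qquad
X:=\{u\in H^1_0(G) : \Delta u\in L^2(G)\},
\]
where $X$ carries the graph norm. Functions in
$C(\R;X)\cap C^2(\R;L^2(G))$ are called \emph{regular}. They remain regular
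when multiplied by an element of $C_c^\infty(G\times\R)$. We write
$\langle\cdot,\cdot\rangle$ for the $L^2$ pairing on $G\times\R$ and $*$ for
convolution in time.

\begin{lemma}
\label{lem:wave}
\begin{itemize}
\item[(a)] Let $u,v$ be regular. If one of them vanishes for $t\ll0$ and one
of them vanishes for $t\gg0$, then
$\langle Pu,v\rangle=\langle u,Pv\rangle$.
\item[(b)] For $F\in C_c^\infty(\R;L^2(G))$, the equation $Pu=F$ has solutions
$S_\pm F\in C^\infty(\R;X)$ such that $S_+F$ vanishes before, and $S_-F$
after, the time support of $F$. The maps $S_\pm$ are linear and commute with
convolution by functions in $C_c^\infty(\R)$.
\item[(c)] If $F\in\Src:=C_c^\infty(\omega\times(0,\infty))$, then
$(S_+F)|_{\Omega_T}=u_f$ for some $f\in L^2(\Gamma_T)$.
\item[(d)] For $F$ as in (b), $\di_tS_-F$ is a free wave in
$(G\times\R)\setminus\supp F$.
\item[(e)] For every ball $U\subseteq\Omega$ and every $t_0\in\R$, there is a
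regular $w$ with $Pw=0$ and $\di_tw(t_0)|_U\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $A:=c^2(-\Delta+q)$ with domain $X$ is self-adjoint and bounded
below in $L^2(G;c^{-2}dx)$. Integration by parts in $t$ therefore gives~(a).
With $W(s):=\sin(s\sqrt A)/\sqrt A$, Duhamel's formula
\[
S_\pm F(t):=\int_0^\infty W(s)\,c^2F(t\mp s)\,ds
\]
gives~(b). For~(c), note that $F=0$ in $\Omega\times\R$, that $S_+F=0$ near
$t=0$, and that elements of $H_0^1(G)$ have zero trace on
$\di\Omega\setminus\Gamma$. So we can take the trace of $S_+F$ on $\Gamma_T$
as $f$. Part~(d) holds because $X\subseteq H^2_{\rm loc}(G)$. For~(e), let
$w(t):=W(t-t_0)\phi$ with $0\ne\phi\in C_c^\infty(U)$.
\end{proof}

Both kinds of localization are special cases of the next theorem.

\begin{theorem}
\label{thm:main}
Let $Q\subseteq\Omega_T$ be measurable, and let $N\subseteq\Omega_T$ be an open
set that contains a $Q$-accessible point. Then there are
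$f_k\in L^2(\Gamma_T)$ with
\[
\|u_{f_k}\|_{L^2(N)}\to\infty\qquad\text{and}\qquad
\|u_{f_k}\|_{L^2(Q)}\to0\qquad\text{as }k\to\infty .
\]
\end{theorem}

\begin{proof}
After a change of the unit of time we have $c>1$, so that paths of unit speed
are slow. We measure distances in $\R^4$ with the norm $|x|+|t|$. Let
$(z,t_0)\in N$ be $Q$-accessible by means of the triangle
$\Tri=\Tri(\gamma,t_0)$, and put
\[
\rho(x,t):=|x-z|+|t-t_0|,\qquad K_r:=\{\rho\le r\}.
\]
Fix $r>0$ so small that
\begin{equation}
\label{eq:r}
K_{3r}\subset N,\qquad 20r<\dist(\Tri,Q),\qquad 20r<t_0-\ell .
\end{equation}
Take $w$ from Lemma~\ref{lem:wave}(e) for the ball $\{|x-z|<r/2\}$, and set
$y:=\one_{K_r}\di_tw$. Then $y=0$ on $Q$, and $y\ne0$ because
$\di_tw\in C(\R;L^2(G))$. We claim that
\begin{equation}
\label{eq:runge}
y\ \text{ lies in the closure of }\ \{(S_+F)|_{K_r\cup Q} : F\in\Src\}\
\text{ in }L^2(K_r\cup Q).
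\end{equation}
This proves the theorem, since by Lemma~\ref{lem:wave}(c) we can then choose
$f_k$ with $\|u_{f_k}-ky\|_{L^2(K_r\cup Q)}\le1/k$.

Let $g\in L^2(K_r\cup Q)$, extended by zero, satisfy
$\langle S_+F,g\rangle=0$ for all $F\in\Src$. To prove~\eqref{eq:runge}, we
must show that $\langle g,y\rangle=0$. For $\eta\in C_c^\infty(-r,r)$ define
\[
v:=\di_tS_-(\eta*g),\qquad\text{so that}\qquad Pv=\eta'*g .
\]

\emph{Step I: $v$ vanishes in $\omega\times(r,\infty)$.}\;
Let $F\in C_c^\infty(\omega\times(r,\infty))$ and $\theta(t):=\eta'(-t)$. Then
$\theta*F\in\Src$, and Lemma~\ref{lem:wave}(a),(b) gives
\begin{equation}
\label{eq:green1}
\langle F,v\rangle=\langle S_+F,\eta'*g\rangle
=\langle S_+(\theta*F),g\rangle=0 .
\end{equation}

\emph{Step II: $v$ vanishes in the shell $\{2r<\rho<3r\}$.}\;
Let $(x_1,t_1)$ be a point of the shell. The closed ball
$\{|x-z|\le3r\}$ lies in $\Omega$, so $\gamma$ meets it for the last time at a
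point $\gamma(s_*)$ of its boundary sphere. We form a slow path $\gamma_1$
with three legs. It runs from $x_1$ radially outward to the sphere (along any
radius if $x_1=z$), then along a shortest arc on the sphere to $\gamma(s_*)$,
and then along $\gamma|_{[s_*,\ell]}$. The first two legs are traversed at
unit speed and take time at most $3r+3\pi r<13r$. Every point $(x,t)$ of
$\Tri_1:=\Tri(\gamma_1,t_1)$ has the following two properties.

First, it lies outside $K_{2r}$. On the radial leg we have
$|t-t_1|\le|x-z|-|x_1-z|$, and hence $\rho(x,t)\ge\rho(x_1,t_1)>2r$. On the
other legs $|x-z|\ge3r$.

Second, it lies within $19r$ of $\Tri$. On the first two legs
$\rho(x,t)\le3r+|t_1-t_0|+13r<19r$. On the third leg $x=\gamma(s)$ for some
$s$ with $|t-t_0|\le s+16r$.

The support of $\eta*g$ is contained in
$K_{2r}\cup\{\dist(\cdot,Q)\le r\}$. By~\eqref{eq:r}, the triangle $\Tri_1$
misses this set, and its base lies in $\omega\times(r,\infty)$. Thus $v$ is a
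free wave near $\Tri_1$ by Lemma~\ref{lem:wave}(d), and it vanishes near the
base by Step~I. By Lemma~\ref{lem:triangle}, it vanishes near $(x_1,t_1)$.

\emph{Step III: $g$ is orthogonal to $y$.}\;
Choose $\chi\in C_c^\infty(\{\rho<3r\})$ with $\chi=1$ near $K_{2r}$. By
Step~II, $v$ vanishes near the supports of the derivatives of $\chi$. Hence
$P(\chi v)=\chi Pv=\eta'*(\one_{K_r}g)$, and Lemma~\ref{lem:wave}(a) gives
\begin{equation}
\label{eq:green2}
0=\langle\chi v,Pw\rangle=\langle\eta'*(\one_{K_r}g),w\rangle
=-\langle\eta*(\one_{K_r}g),\di_tw\rangle .
\end{equation}
Letting $\eta$ run through an approximate identity, we obtain
$\langle g,y\rangle=0$.
\end{proof}

Explicit data result from Tikhonov regularization with the target $y$.

\begin{corollary}
\label{cor:construction}
With $K_r$ and $y$ as above, define $L:L^2(\Gamma_T)\to L^2(K_r\cup Q)$ by
$Lf:=u_f|_{K_r\cup Q}$. In Theorem~\ref{thm:main} one can take
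\[
f_k:=\frac{h_k}{\|y-Lh_k\|^{1/2}},\qquad
h_k:=(L^*L+k^{-1}I)^{-1}L^*y .
\]
\end{corollary}

\begin{proof}
We have $y-Lh_k=(I+kLL^*)^{-1}y\ne0$. By~\eqref{eq:runge}, $y$ is orthogonal
to $\ker L^*$, so the spectral theorem gives $e_k:=\|y-Lh_k\|\to0$. It
follows that $\|u_{f_k}\|_{L^2(Q)}\le e_k^{1/2}\to0$ and
$\|u_{f_k}\|_{L^2(K_r)}\ge e_k^{-1/2}(\|y\|-e_k)\to\infty$.
\end{proof}

\begin{remark}
Localization for subdomains that vary in time is left open in
\cite[Sec.~1]{GS}. Since $N$ and $Q$ need not be cylinders,
Theorem~\ref{thm:main} gives a sufficient condition for it. We do not claim
that this condition is necessary.\hfill$\lozenge$
\end{remark}

\subsection{Localization in space}

The following theorem is \cite[Thm.~3.2]{GS}.

\begin{theorem}
\label{thm:space}
Let $B\subseteq\Omega$ and $D\Subset\Omega$ be open sets with
$B\not\subseteq D$. Assume that $D$ is Lipschitz and that
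$\Omega_D:=\Omega\setminus\ol D$ is connected. If $0\le a<b\le T$ and
$d_{\Omega_D}(\Omega_D,\Gamma)<b$, then there are $f_k\in L^2(\Gamma_T)$ with
\[
\|u_{f_k}\|_{L^2(B_{a,b})}\to\infty\qquad\text{and}\qquad
\|u_{f_k}\|_{L^2(D_T)}\to0 .
\]
\end{theorem}

\begin{proof}
A Lipschitz open set is the interior of its closure, so there is a point
$z\in B\setminus\ol D$. By~\eqref{eq:path}, a slow path with $\ell<b$ leads
from $z$ to $\omega$ without meeting $\ol D$. For
$\max\{a,\ell\}<t_0<b$, the point $(z,t_0)\in B_{a,b}$ is therefore
$D_T$-accessible, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Localization in time}

Here the waves can be made small on $B$ at all times outside $(a,b)$.

\begin{theorem}
\label{thm:time}
Let $B\Subset\Omega$ be open and let $0\le a<b\le T$. If
$d_\Omega(x,\Gamma)<b$ for some $x\in\ol B$, then there are
$f_k\in L^2(\Gamma_T)$ with
\[
\|u_{f_k}\|_{L^2(B_{a,b})}\to\infty\qquad\text{and}\qquad
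\|u_{f_k}\|_{L^2(B_T\setminus B_{a,b})}\to0 .
\]
\end{theorem}

\begin{proof}
Let $Q:=B_T\setminus B_{a,b}$. Take a path from $x$ as in~\eqref{eq:path},
with $U=\Omega$, and discard the part before its last visit to $\ol B$. This
leaves a slow path $\gamma$ with $\ell<b$. For $\max\{a,\ell\}<t_0<b$, the
triangle $\Tri(\gamma,t_0)$ meets $\ol B\times\R$ only at its apex, so it has
positive distance from $\ol Q$.

Now prefix to $\gamma$ the segment from a point $z\in B$ to $\gamma(0)$,
traversed at speed $\frac12\inf c$. The new triangle lies within
$O(|z-\gamma(0)|)$ of the old one, and so does its base of the old base. Hence
$(z,t_0)\in B_{a,b}$ is $Q$-accessible if $z$ is close enough to $\gamma(0)$,
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
\label{rem:time}
Together with Corollary~\ref{cor:construction}, this contains
\cite[Thm.~3.8]{GS}. That theorem asserts decay on
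$B_{a',b'}\subseteq B_T\setminus B_{a,b}$, where $[a',b']\subseteq[0,T]$ is
disjoint from $[a,b]$. If $a'<a$, it assumes
$d_\Omega(\Omega,\Gamma)<b-b'$, and then every $x\in B$ satisfies our
hypothesis. If $a'>a$, it assumes among other things that
$d_{\Omega_B}(\Omega_B,\Gamma)<b$ for $\Omega_B:=\Omega\setminus\ol B$. Then
every boundary point of $\ol B$ satisfies our hypothesis, because
$d_\Omega\le d_{\Omega_B}$.

The hypothesis of Theorem~\ref{thm:time} is also necessary. If it fails, then
every $u_f$ vanishes on $B_{a,b}$ by the finite speed of
propagation.\hfill$\lozenge$
\end{remark}

\section{Localized solutions of Maxwell's equations.}
\label{sec:maxwell}

The wave equation entered the proof of Theorem~\ref{thm:main} only through
Lemmas~\ref{lem:wave} and~\ref{lem:triangle}. The latter covers Maxwell's
equations too, so it remains to adapt the former. Waves and sources now take
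values in $\R^3\times\R^3$. We set
\[
P(E,H):=(\eps\di_tE-\curl H,\ \mu\di_tH+\curl E),\qquad
X:=H_0(\curl;G)\times H(\curl;G),
\]
where $H_0(\curl;G)$ is the closure of $C_c^\infty(G)^3$ in $H(\curl;G)$. The
regular functions are those in $C(\R;X)\cap C^1(\R;L^2(G)^6)$.

\begin{lemma}
\label{lem:maxwell}
Lemma~\ref{lem:wave} holds in this setting with the following changes. In~(a),
$\langle Pu,v\rangle=-\langle u,Pv\rangle$. In~(c),
$(S_+F)|_{\Omega_T}=(E_f,H_f)$ for some $f\in\Data$. In~(e), the electric and
the magnetic part of $\di_tw(t_0)|_U$ are both nonzero.
\end{lemma}

\begin{proof}
The curl operators with domains $H_0(\curl;G)$ and $H(\curl;G)$ are adjoint to
each other. Thus $A(E,H):=(\eps^{-1}\curl H,-\mu^{-1}\curl E)$, with domain
$X$, is skew-adjoint in $L^2(G)^6$ with the weight
$M:=\operatorname{diag}(\eps,\mu)$. Since $P=M(\di_t-A)$, this gives~(a).
Stone's theorem gives~(b), with
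\[
S_\pm F(t):=\pm\int_0^\infty e^{\pm sA}M^{-1}F(t\mp s)\,ds .
\]
By the definitions of the two spaces, $E\mapsto\nu\times E|_{\di\Omega}$ maps
$H_0(\curl;G)$ continuously into $\widetilde H^{-1/2}(\mathrm{Div};\Gamma)$.
Hence (c) follows as before.

For~(d), let $(E,H):=\di_tS_-F$. Off $\supp F$, the equation $PS_-F=0$ says
that $\eps E$ and $\mu H$ are curls, so they are divergence free. (This is the
reason for the time derivative.) There we have
\[
\curl E=-\mu\di_tH,\quad \diver E=-E\cdot\nabla\log\eps,\quad
\curl H=\eps\di_tE,\quad \diver H=-H\cdot\nabla\log\mu,
\]
and the same equations hold for all time derivatives of $(E,H)$. An $L^2$
field whose curl and divergence lie in $H^j_{\rm loc}$ belongs to
$H^{j+1}_{\rm loc}$, with the corresponding interior estimate. Using this for
$j=0$ and then for $j=1$ shows that $(E,H)\in H^2_{\rm loc}$ off $\supp F$.

For~(e), choose $\phi\in C_c^\infty(U)^3$ with $\curl\phi\ne0$ and let
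$w(t):=e^{(t-t_0)A}(\phi,\phi)$. Then
$\di_tw(t_0)=(\eps^{-1}\curl\phi,-\mu^{-1}\curl\phi)$.
\end{proof}

In view of Remark~\ref{rem:time}, the next theorem contains
\cite[Thms.~4.3 and~4.6]{GS}.

\begin{theorem}
\label{thm:maxwell}
Let $N$ and $Q$ be as in Theorem~\ref{thm:main}, with $c=(\eps\mu)^{-1/2}$.
Then there are $f_k\in\Data$ with
\[
\|E_{f_k}\|_{L^2(N)}\to\infty,\qquad \|H_{f_k}\|_{L^2(N)}\to\infty,\qquad
\|E_{f_k}\|_{L^2(Q)}+\|H_{f_k}\|_{L^2(Q)}\to0 .
\]
In particular, this holds for $(N,Q)=(B_{a,b},D_T)$ under the hypotheses of
Theorem~\ref{thm:space}, and for $(N,Q)=(B_{a,b},B_T\setminus B_{a,b})$ under
those of Theorem~\ref{thm:time}. Such data are given by the formula of
Corollary~\ref{cor:construction}, with $Lf:=(E_f,H_f)|_{K_r\cup Q}$ for
$f\in\Data$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:maxwell} in place of Lemma~\ref{lem:wave} in the proof
of~\eqref{eq:runge}. The only change is one sign in each of
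\eqref{eq:green1} and~\eqref{eq:green2}, where all terms are zero. So there
are $f_k\in\Data$ with $\|(E_{f_k},H_{f_k})-ky\|_{L^2(K_r\cup Q)}\le1/k$. The
electric and the magnetic part of $y$ are both nonzero on $K_r$ and vanish on
$Q$, which gives the three limits. Likewise, the estimates in the proof of
Corollary~\ref{cor:construction} apply to each part separately. The accessible
points needed for the two special cases were found in the proofs of
Theorems~\ref{thm:space} and~\ref{thm:time}.
\end{proof}

\section*{Appendix. Unique continuation along a path.}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

The lemma below is a form of the well-known global version of
Theorem~\ref{thm:ucp} (cf.~\cite{KKL,LL}). We prove it by a penalization of the
kind used for viscosity solutions~\cite{CIL}.

\begin{lemma}
\label{lem:triangle}
Let $v$ be a free wave in an open set $O$ that contains the triangle
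$\Tri=\Tri(\gamma,t_0)$. If $v$ vanishes near the base of $\Tri$, then it
vanishes near the apex.
\end{lemma}

\begin{proof}
Let $C\subset O$ be a compact neighborhood of $\Tri$, and suppose that the
compact set $Z:=C\cap\supp v$ contains the apex. For $\delta>0$, let
$(\bar x,\bar t,\bar s)$ minimize
\[
\Phi(x,t,s):=\delta^{-1}|x-\gamma(s)|^2+\sqrt{(t-t_0)^2+\delta^2}-s
\]
over $Z\times[0,\ell]$. The minimum is at most
$\Phi(\gamma(0),t_0,0)=\delta$, and therefore
\[
|\bar x-\gamma(\bar s)|^2\le\delta(\ell+\delta),\qquad
|\bar t-t_0|\le\bar s+\delta .
\]
For small $\delta$ this has three consequences. The point $(\bar x,\bar t)$ is
interior to $C$. We have $\bar s<\ell$, because $Z$ has positive distance from
the base. Finally, $|\gamma'(\bar s+)|<c(\bar x)$, because
$c(\gamma)-|\gamma'|$ has a positive lower bound.

At the minimizer, the right derivative of $\Phi$ in $s$ is nonnegative, which
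means that $-\nabla_x\Phi\cdot\gamma'(\bar s+)\ge1$. Hence
$c(\bar x)|\nabla_x\Phi|\ge1>|\di_t\Phi|$ there. By minimality, $v$ vanishes
on $\{\Phi(\cdot,\cdot,\bar s)<\Phi(\bar x,\bar t,\bar s)\}$ near
$(\bar x,\bar t)$. Theorem~\ref{thm:ucp} now gives
$(\bar x,\bar t)\notin\supp v$, a contradiction.
\end{proof}

\end{document}
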